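\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\renewcommand{\subsection}{%
  \par\medskip
  \refstepcounter{subsection}%
  \noindent{\bf (\thesubsection)} }

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\it Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ol}{\overline}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\tr}{tr}

\title[On the mod $p$ Hecke eigenvalues of newforms of prime level]
{On the mod $p$ Hecke eigenvalues of\\ newforms of prime level}
\author{Claude}
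\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $p$ and an even weight $k$. We prove that the mod $p$ Hecke
eigenvalues of the weight $k$ newforms on $\Gamma_0(N)$ become Zariski dense
as $N$ tends to infinity through a set of primes of density one. This is a
mod $p$ counterpart of the equidistribution theorem of Serre. It has three
consequences, each valid along a density one set of prime levels.
(1) The number of distinct mod $p$ newforms tends to infinity.
(2) So does the largest degree of their fields of definition over $\F_p$.
(3) One of them has a Galois representation of conductor exactly $N$ with
projective image $\PSL_2(\F_{p^j})$ or $\PGL_2(\F_{p^j})$, where $j$ tends to
infinity. The proof studies how the trace formula modulo $p$ changes when the
quadratic character of $N$ is reversed at one large prime.
\end{abstract}

\maketitle
\tableofcontents

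\section{Introduction}

\subsection
Fix a prime $p$, an even integer $k \ge 2$ and an embedding
$\ol{\Q} \to \ol{\Q}_p$. Let $N \ne p$ be a prime. By a \emph{mod $p$ newform
of level $N$} we mean a sequence $(a_n)_{N \nmid n}$ in $\ol{\F}_p$ obtained by
reducing the Hecke eigenvalues of a newform in $S_k(\Gamma_0(N))$. There are
about $(k-1)N/12$ newforms, and one expects their reductions to be mostly
distinct and mostly defined over large fields. The difficulty is to exclude the
opposite extreme, in which all of them collapse onto a handful of systems of
eigenvalues over a small field. We exclude this for almost all $N$. Our main
result is:

\begin{theorem}
\label{mainthm}
Let $\ell_1, \ldots, \ell_s$ be distinct primes and let
$P \in \ol{\F}_p[X_1, \ldots, X_s]$ be non-zero. For almost all primes $N$
there is a mod $p$ newform of level $N$ with
$P(a_{\ell_1}, \ldots, a_{\ell_s}) \ne 0$.
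\end{theorem}

``Almost all'' means outside a set of natural density zero in the primes. The
prime $p$ is arbitrary, and may be one of the $\ell_i$.
Theorem~\ref{thm:precise} is a sharper form, which confines the exceptional
levels to a small proportion of residue classes. Suitable choices of $P$ give:

\begin{corollary}
\label{maincor}
Let $r$ be a positive integer and $\ell$ a prime. The following hold for almost
all primes $N$.
\begin{enumerate}
\item There are more than $r$ distinct mod $p$ newforms of level $N$.
\item Some mod $p$ newform of level $N$ has $[\F_p(a_{\ell}):\F_p]>r$. Thus the
coefficient field of some newform of level $N$ has a prime above $p$ of residue
degree greater than $r$.
\item Some mod $p$ newform of level $N$ is ordinary and has an irreducible
Galois representation of conductor exactly $N$, whose projective image is
$\PSL_2(\F_{p^j})$ or $\PGL_2(\F_{p^j})$ with $j>r$. In particular, there is a
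Galois extension of $\Q$ with one of these groups which is unramified at the
primes other than $p$ and $N$ and has ramification index $p$ at $N$.
\end{enumerate}
\end{corollary}

The deduction is carried out in \S \ref{s:conseq}.

\subsection
In characteristic zero, Serre \cite{Serre} proved that the eigenvalues of
$T_{\ell}$ become equidistributed as the level grows, and deduced that
coefficient fields of large degree appear; see also \cite{CDF} for the weight
aspect. That argument discards the elliptic terms of the trace formula because
they are small. Modulo $p$ they are not small, and the main term is zero
whenever $p$ divides the numerator of $(k-1)(N-1)/12$.

The mod $p$ problem has been raised from two sides. Mohyla and Wiese
\cite{MW} studied the growth of the residue degrees at $p$ in prime level by
computer. B\"ockle, Guiraud, Kalyanswamy and Khare \cite{BGKK} predict, among
other things, that there is typically a modular mod $p$ representation of given
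weight which ramifies at every prime of the level, and point out how little can
be proved. The constructions I know are of two kinds. For $p=2$, class groups
of quadratic fields give dihedral forms of prime level; see
Lipnowski--Schaeffer \cite{LS} and Kedlaya--Medvedovsky \cite{KM}. These forms
have solvable image and have $a_{\ell}=0$ for half of the primes $\ell$. They
have no analogue for odd $p$, where inertia at $N$ acts through an element of
order $p$. For general $p$, Wiese \cite{Wiese} forces large residue degrees by
prescribing a supercuspidal component, which requires a level that is not
squarefree. As far as I know, Theorem~\ref{mainthm} and part (3) of the
corollary are new for every $p$, and parts (1) and (2) are new for odd $p$.

Our results fall short of what is expected in three respects. We treat almost
all prime levels rather than all large ones (see Remark~\ref{rem:all}). We give
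no rate of growth. And we say nothing about forms of composite conductor.

\subsection
The argument is divided as follows.
\begin{itemize}
\item In \S \ref{s:trace} we recall the Eichler--Selberg trace formula. If $P$
vanishes on every mod $p$ newform of level $N$, the formula yields infinitely
many congruences, in which $N$ enters mainly through quadratic residue symbols.
We state the key fact, Proposition~\ref{prop:flip}: for infinitely many primes
$q$, reversing the symbol at $q$ destroys one of these congruences.
\item In \S \ref{s:sep} we show, for odd $p$, that the contributions of the
quadratic fields ramified at a large prime $q$ cannot cancel one another.
\item In \S \ref{s:nonvan} we show that infinitely many fields do contribute.
For odd $p$ we use the trace formula in level one. The idea of extracting class
numbers prime to $p$ from such relations is due to Hartung \cite{Hartung}, and
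was developed by Horie \cite{Horie}. For $p=2$ we compute modulo $4$ instead.
\item In \S \ref{s:density} we deduce Theorem~\ref{mainthm} by applying the
theorem of Steinhaus and Weil to a closed subset of $\widehat{\Z}^{\times}$.
\item In \S \ref{s:conseq} we obtain Corollary~\ref{maincor}. Galois
representations are used only here.
\end{itemize}

\subsection
The following conventions are in force throughout.
\begin{itemize}
\item We put $\bp=p$ if $p$ is odd and $\bp=4$ if $p=2$.
\item The letter $d$ denotes the discriminant of an imaginary quadratic field,
and $\chi_d$ its quadratic character. We also regard $\chi_d$ as a character of
$\widehat{\Z}^{\times}$.
\item For $D>0$ congruent to $0$ or $3$ modulo $4$, we write $H(D)$ for the
Hurwitz class number. It is an integer unless $\Q(\sqrt{-D})$ has discriminant
$-3$ or $-4$.
\item We write $G(t,n)$ for the coefficient of $X^{k-2}$ in
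$(1-tX+nX^2)^{-1}$. It lies in $\Z[t,n]$ and is even in $t$.
\item We write $\sigma(n)$ for the sum of the divisors of $n$.
\end{itemize}

\section{The trace formula}
\label{s:trace}

\subsection
Let $\T$ be the ring with $\Z$-basis $T_1, T_2, \ldots$ and multiplication
\begin{equation}
\label{eq:mult}
T_m T_n=\sum_{e \mid (m,n)} e^{k-1} T_{mn/e^2}.
\end{equation}
It is the polynomial ring on the $T_{\ell}$ with $\ell$ prime. The
\emph{height} of a non-zero element $z=\sum c_n T_n$ is the largest $n$ with
$c_n \ne 0$, and that $c_n$ is its \emph{leading coefficient}. Both are
multiplicative, by \eqref{eq:mult}.

Let $\tau_1(z)$ be the trace of $z$ on $S_k(\SL_2(\Z))$. For a prime $N$ larger
than the height of $z$, let $\tau_N(z)$ be its trace on the new subspace of
$S_k(\Gamma_0(N))$. Define linear maps $I, S, Y, E_d:\T \to \Q$ by
\begin{align*}
I(T_n)&=\tfrac{k-1}{12}\, n^{k/2-1} \quad \text{if $n$ is a square, and $0$
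otherwise,} \\
S(T_n)&=\sigma(n) \quad \text{if $k=2$, and $0$ otherwise,} \\
Y(T_n)&=\tfrac{1}{2} \sum_{ff'=n} \min(f,f')^{k-1}, \\
E_d(T_n)&=\sum_t G(t,n) H(4n-t^2).
\end{align*}
The last sum is over the integers $t$ with $t^2<4n$ and
$\Q(\sqrt{t^2-4n})=\Q(\sqrt{d})$. For each $z$ only finitely many $E_d(z)$ are
non-zero. If $d \ne -3, -4$ then $E_d$ takes integer values.

\begin{proposition}
\label{prop:trace}
Let $z \in \T$ and let $N$ be a prime larger than four times its height. Then
\begin{align}
\tau_1(z)&=I(z)-\tfrac{1}{2} \sum_d E_d(z)-Y(z)+S(z), \label{eq:one} \\
\tau_N(z)&=(N-1) I(z)-S(z)+\sum_{\chi_d(N)=-1} E_d(z). \label{eq:new}
\end{align}
\end{proposition}

\begin{proof}
The Eichler--Selberg formula (see \cite[Theorem~2.2]{SV}) in level one is
\eqref{eq:one}. The hypothesis ensures that $N$ divides none of the integers
$n$ and $4n-t^2$ which occur. The same formula therefore gives
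\begin{displaymath}
(N+1) I(z)-\tfrac{1}{2} \sum_d (1+\chi_d(N)) E_d(z)-2Y(z)+S(z)
\end{displaymath}
for the trace on $S_k(\Gamma_0(N))$. The old subspace consists of two copies of
$S_k(\SL_2(\Z))$. Subtracting $2\tau_1(z)$ yields \eqref{eq:new}.
\end{proof}

\subsection\label{ss:x}
From now until the end of \S \ref{s:density} we fix an element
\begin{displaymath}
x=\sum_{a=1}^h c_a T_a \in \T, \qquad p \nmid c_h,
\end{displaymath}
and put $c_a=0$ for $a>h$. Call a prime $N>\max(h,p)$ \emph{bad} if every
eigenvalue of $x$ on the new subspace of level $N$ reduces to $0$ in
$\ol{\F}_p$. The \emph{test elements} are
\begin{displaymath}
z_m=xT_m \quad \text{if $p$ is odd,} \qquad
z_m=(xT_m)^2 \quad \text{if $p=2$} \qquad (m \ge 1).
\end{displaymath}

\begin{lemma}
\label{lem:bad}
If $N$ is bad and exceeds the height of $z_m$, then
$\tau_N(z_m) \equiv 0 \pmod{\bp}$.
\end{lemma}

\begin{proof}
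Let $e_1$ and $e_2$ be the first two elementary symmetric functions of the
eigenvalues of $xT_m$ on the new subspace. They are rational integers, and they
are divisible by $p$ since all the eigenvalues reduce to $0$. For odd $p$ we
have $\tau_N(z_m)=e_1$. For $p=2$ we have $\tau_N(z_m)=e_1^2-2e_2$.
\end{proof}

\subsection
Let $q>3$ be a prime, and let $\epsilon=(\epsilon_d)$ be a family of signs
indexed by the discriminants $d$ divisible by $q$. Put
\begin{displaymath}
\Delta_{q,\epsilon}=\sum_{q \mid d} \epsilon_d E_d:\T \to \Z.
\end{displaymath}
The last term of \eqref{eq:new} changes by a map of this shape when the
quadratic character of $N$ modulo $q$ is reversed. The next two sections prove
the following.

\begin{proposition}
\label{prop:flip}
There are infinitely many primes $q$ with this property: for every family of
signs $\epsilon$ there is an $m$ with
$\Delta_{q,\epsilon}(z_m) \not\equiv 0 \pmod{\bp}$.
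\end{proposition}

\section{Separation of elliptic terms}
\label{s:sep}

\subsection
In this section $p$ is odd. Let $A$ be the least common multiple of
$1, \ldots, h$. For $m$ prime to $A$ we have $xT_m=\sum_a c_a T_{am}$. Call a
discriminant $d \ne -3,-4$ \emph{visible} if
$E_d(xT_m) \not\equiv 0 \pmod{p}$ for some $m$ prime to $A$.

\begin{proposition}
\label{prop:sep}
Let $q>16A^5p^2$ be a prime which divides a visible discriminant. Then for
every $\epsilon$ there is an $m$ with
$\Delta_{q,\epsilon}(xT_m) \not\equiv 0 \pmod{p}$.
\end{proposition}

We will write the generating series of the numbers $\Delta_{q,\epsilon}(xT_m)$
as a sum of theta series of bounded conductor, shifted by multiples of $q$. The
first non-zero one has a non-zero coefficient before the next one begins.

\subsection
Let $e$ be a positive integer in which $q$ occurs to an odd power, and let $b$
be a positive squarefree divisor of $A$. Define $\psi_{e,b}:\Z \to \F_p$ as
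follows. If $(e+bu^2)/4A$ is not an integer prime to $A$, put
$\psi_{e,b}(u)=0$. If it is such an integer $m$, put
\begin{equation}
\label{eq:psi}
\psi_{e,b}(u)=\sum_g c_{A/bg^2} \,
G\Big(\frac{u}{g}, \frac{Am}{bg^2}\Big) H\Big(\frac{e}{bg^2}\Big) \bmod p,
\end{equation}
summed over the $g \ge 1$ with $bg^2 \mid A$ and $g \mid u$. This makes sense.
Indeed, with $a=A/bg^2$ and $t=u/g$ we have $e/bg^2=4am-t^2$. Since
$q \nmid A$, this integer contains $q$ to an odd power, so its Hurwitz class
number is an integer.

\begin{lemma}
\label{lem:psi}
Put $L=4A^2p$.
\begin{enumerate}
\item The function $\psi_{e,b}$ is even and has period $L$.
\item Let $m$ be prime to $A$ and let $q \mid d$. Then $E_d(xT_m)$ is congruent
modulo $p$ to the sum of the $\psi_{e,b}(u)$ over the triples $(e,b,u)$ with
$e+bu^2=4Am$ and $\Q(\sqrt{-be})=\Q(\sqrt{d})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Evenness follows from that of $G$ in its first variable. Replacing $u$ by
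$u+L$ increases $(e+bu^2)/4A$ by $bAp(2u+L)$, which is a multiple of $Ap$. This
affects neither its being an integer prime to $A$ nor, in that case, its class
modulo $p$. Every $g$ with $bg^2 \mid A$ divides $L/p$. So the condition
$g \mid u$ and the class of $u/g$ modulo $p$ are also unchanged, and hence so
is each term of \eqref{eq:psi}.

(2) By definition, $E_d(xT_m)$ is the sum of $c_a G(t,am) H(4am-t^2)$ over the
pairs $(a,t)$ with $a \mid A$, $t^2<4am$ and
$\Q(\sqrt{t^2-4am})=\Q(\sqrt{d})$. Given such a pair, write $A/a=bg^2$ with $b$
squarefree and set
\begin{displaymath}
u=gt, \qquad e=bg^2(4am-t^2)=4Am-bu^2.
\end{displaymath}
Then $\Q(\sqrt{-be})=\Q(\sqrt{d})$, and $q$ occurs in $e$ to an odd power
because it ramifies in this field and does not divide $b$. We obtain a
bijection between the pairs $(a,t)$ and the quadruples $(e,b,u,g)$ in which
$(e,b,u)$ is as in the statement, $bg^2 \mid A$ and $g \mid u$. It matches the
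terms of the two sums.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Write $d(be)$ for the discriminant of $\Q(\sqrt{-be})$; it is divisible by $q$.
By Lemma~\ref{lem:psi}(2), for $m$ prime to $A$ we have
\begin{equation}
\label{eq:delta}
\Delta_{q,\epsilon}(xT_m) \equiv \sum_{e'+b'u'^2=4Am}
\epsilon_{d(b'e')} \psi_{e',b'}(u') \pmod{p}.
\end{equation}
As $q$ divides a visible discriminant, the same lemma shows that some
$\psi_{e,b}$ is not identically zero. Choose one with $e$ minimal. By
periodicity there is a $u$ with $1 \le u \le L$ and $\psi_{e,b}(u) \ne 0$. Then
$m=(e+bu^2)/4A$ is an integer prime to $A$.

Consider a non-zero term of \eqref{eq:delta} for this $m$. We have
\begin{displaymath}
e \le e' \le e+bu^2 \le e+AL^2<e+q.
\end{displaymath}
Both $e$ and $e'$ are multiples of $q$, so $e'=e$. Hence $b'u'^2=bu^2>0$. Since
$b$ and $b'$ are squarefree, $b'=b$ and $u'=\pm u$. The sum \eqref{eq:delta} is
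therefore $2\epsilon_{d(be)} \psi_{e,b}(u)$, which is non-zero as $p$ is odd.
\end{proof}

\section{Non-vanishing of elliptic terms}
\label{s:nonvan}

\subsection
We first supply the visible discriminants required in \S \ref{s:sep}.

\begin{proposition}
\label{prop:visible}
If $p$ is odd then there are infinitely many visible discriminants.
\end{proposition}

\begin{proof}
Suppose not. Let $\mathcal{D}$ be the finite set consisting of $-3$, $-4$ and
the visible discriminants, and put $M=p \prod_{d \in \mathcal{D}} |d|$. Let
$\Lambda$ be the lattice of forms in $S_k(\SL_2(\Z))$ with integer
coefficients. Since $\Lambda/p\Lambda$ is finite, Dirichlet's theorem gives an
infinite set $\Pi$ of primes $w \equiv -1 \pmod{M}$ whose operators $T_w$ all
agree on $\Lambda/p\Lambda$.

Take a large $w \in \Pi$. By the prime number theorem for arithmetic
progressions there is a prime $v$ with
\begin{displaymath}
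w<hv<(1+1/h)w, \qquad hv \equiv 0 \text{ or } 1 \pmod{p}.
\end{displaymath}
Take also $w' \in \Pi$ with $w'>hv$. The primes $v$, $w$, $w'$ are distinct,
and we may assume that they exceed $h$, so that they do not divide $A$.

We evaluate \eqref{eq:one} at $z=xT_{vw}=\sum_a c_a T_{avw}$. Each index
$n=avw$ is divisible by $w$ exactly once. Thus $I(z)=0$, and
$S(z) \equiv 0 \pmod{p}$ because $w+1$ divides $\sigma(n)$. If
$d \in \mathcal{D}$ then $\chi_d(w)=\chi_d(-1)=-1$. An equation $t^2-4n=df^2$
would then force $w \mid t$ and $w \mid f$, and so $w^2 \mid 4n$, which is
false. Hence $E_d(z)=0$. If $d \notin \mathcal{D}$ then
$E_d(z) \equiv 0 \pmod{p}$, since $d$ is not visible. We conclude that
\begin{displaymath}
Y(xT_{vw}) \equiv -\tau_1(xT_vT_w) \pmod{p}.
\end{displaymath}
The same holds with $w'$ in place of $w$. By the choice of $\Pi$,
\begin{equation}
\label{eq:Y}
Y(xT_{vw}) \equiv Y(xT_{vw'}) \pmod{p}.
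\end{equation}

We now compute both sides directly. Exactly one member of each factorization
of $avw$ is prime to $w$, so
\begin{displaymath}
Y(xT_{vw})=\sum_{a \le h} c_a \sum_{f \mid av} \min(f, avw/f)^{k-1},
\end{displaymath}
and similarly for $w'$. For $w'$ the minimum is always $f$, as
$f \le hv<w'$. For $w$ there are three cases.
\begin{itemize}
\item If $f \ne av$ then $f \le hv/2<w$, and the minimum is $f$.
\item If $f=av$ and $a<h$ then $f \le (h-1)v \le (1-1/h^2)w$, and the minimum
is again $f$.
\item If $a=h$ and $f=hv$ then the minimum is $w$.
\end{itemize}
Therefore
\begin{displaymath}
Y(xT_{vw'})-Y(xT_{vw})=c_h \big( (hv)^{k-1}-w^{k-1} \big).
\end{displaymath}
As $k-1$ is odd, this is $c_h$ or $2c_h$ modulo $p$. That contradicts
\eqref{eq:Y}.
\end{proof}

Only finitely many quadratic fields are unramified outside a given finite set
of primes. So the visible discriminants have arbitrarily large prime factors,
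and Proposition~\ref{prop:sep} gives Proposition~\ref{prop:flip} for odd $p$.

\subsection
Modulo $2$ the terms indexed by $t$ and $-t$ cancel, which is why we squared
the test elements. The following completes the proof of
Proposition~\ref{prop:flip}.

\begin{proposition}
\label{prop:two}
Let $p=2$, let $q \equiv -1 \pmod{8h}$ be a prime and put $m=(q+1)/4h$. Then
$\Delta_{q,\epsilon}(z_m) \equiv 2 \pmod{4}$ for every $\epsilon$.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_{q,\epsilon}$ and $n_0=(q+1)/4$, an even integer. We have
$xT_m=\sum_{n \le n_0} c'_n T_n$ with $c'_{n_0}=c_h$ odd.

If $q \nmid n$ then $\Delta(T_n)$ is even: the field $\Q(\sqrt{-n})$ is
unramified at $q$, so $t=0$ does not contribute, and the other terms occur in
equal pairs. All indices in a product $T_nT_{n'}$ with $n, n' \le n_0$ are
prime to $q$. The cross terms in $(xT_m)^2$ thus contribute multiples of $4$,
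and \eqref{eq:mult} gives
\begin{equation}
\label{eq:two}
\Delta(z_m) \equiv \sum_{n \le n_0} (c'_n)^2 \sum_{j \mid n}
(n/j)^{k-1} \Delta(T_{j^2}) \pmod{4}.
\end{equation}

Let $j \le n_0$, and suppose that $t$ contributes to $\Delta(T_{j^2})$. Then
$q$ divides $(2j-|t|)(2j+|t|)$, and
\begin{displaymath}
0<2j-|t| \le 2j+|t|<4j \le q+1.
\end{displaymath}
This forces $2j+|t|=q$ and $j=n_0$, so $|t|=(q-1)/2$ and $4j^2-t^2=q$. Hence
\eqref{eq:two} reduces to
\begin{displaymath}
\Delta(z_m) \equiv 2 \epsilon_{-q} c_h^2 \,
G\big(\tfrac{q-1}{2}, n_0^2\big) H(q) \pmod{4}.
\end{displaymath}
The value of $G$ is odd, since its first argument is odd and its second is
even. Finally, $H(q)$ is the class number of $\Q(\sqrt{-q})$, which is odd by
genus theory.
\end{proof}

\section{Density of bad levels}
\label{s:density}

\subsection
Recall that we have fixed $x$ as in \S \ref{ss:x}.

\begin{theorem}
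\label{thm:precise}
For every $\delta>0$ there are an integer $M$ and a subset
$B \subset (\Z/M\Z)^{\times}$ with $\# B<\delta \, \#(\Z/M\Z)^{\times}$ such
that all but finitely many bad primes lie in $B$ modulo $M$. In particular, the
bad primes have density zero.
\end{theorem}

The proof takes place on the compact group $\Omega=\widehat{\Z}^{\times}$, with
its Haar probability measure $\mu$. For $\omega \in \Omega$, with component
$\omega_p$ at $p$, and for $z \in \T$, put
\begin{displaymath}
\theta_{\omega}(z)=(\omega_p-1) I(z)-S(z)+\sum_{\chi_d(\omega)=-1} E_d(z)
\in \Q_p.
\end{displaymath}
For fixed $z$, the class of $\theta_{\omega}(z)$ modulo $\bp\Z_p$ is a locally
constant function of $\omega$. Thus
\begin{displaymath}
Z_n=\{ \omega \in \Omega \mid
\text{$\theta_{\omega}(z_m) \in \bp\Z_p$ for all $m \le n$} \}
\end{displaymath}
is open and closed. Let $Z$ be the intersection of the decreasing sequence
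$Z_n$.

\begin{lemma}
\label{lem:null}
We have $\mu(Z)=0$.
\end{lemma}

\begin{proof}
For each prime $q>\max(3,p)$ choose $u_q \in \Omega$ whose component at $q$ is
a non-square and whose other components are $1$. Then $\chi_d(u_q)=-1$ exactly
when $q \mid d$. It follows that
\begin{equation}
\label{eq:flip}
\theta_{u_q\omega}-\theta_{\omega}=\sum_{q \mid d} \chi_d(\omega) E_d.
\end{equation}

Suppose $\mu(Z)>0$. The function $u \mapsto \mu(Z \cap u^{-1}Z)$ is continuous,
so it is positive on a neighbourhood of $1$; this is the Steinhaus--Weil
theorem. Now $u_q \to 1$ as $q \to \infty$. Hence for every large $q$ there is
an $\omega \in Z$ with $u_q\omega \in Z$. Put $\epsilon_d=\chi_d(\omega)$. Then
\eqref{eq:flip} shows that $\Delta_{q,\epsilon}(z_m) \equiv 0 \pmod{\bp}$ for
all $m$. This contradicts Proposition~\ref{prop:flip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
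By the lemma there is an $n$ with $\mu(Z_n)<\delta$. Let $M$ be divisible by
$12\bp$ and by every $d$ such that $E_d(z_m) \ne 0$ for some $m \le n$. Since
$12I$ takes integer values, $Z_n$ is the inverse image of a subset $B$ of
$(\Z/M\Z)^{\times}$, and $B$ has the required size.

Let $N$ be a large bad prime, and choose $\omega \in \Omega$ congruent to $N$
modulo $M$. For $m \le n$, formula \eqref{eq:new} gives
$\theta_{\omega}(z_m) \equiv \tau_N(z_m) \pmod{\bp\Z_p}$. By
Lemma~\ref{lem:bad} we have $\omega \in Z_n$, so $N$ lies in $B$. The last
assertion follows from the prime number theorem for arithmetic progressions.
\end{proof}

\subsection
Theorem~\ref{mainthm} follows. Replacing $P$ by the product of its conjugates
over $\F_p$, we may assume that it has coefficients in $\F_p$. Since $\T/p\T$
is a polynomial ring, $P(T_{\ell_1}, \ldots, T_{\ell_s})$ is a non-zero element
of it. Lift this element to $x=\sum c_aT_a$ with $0 \le c_a<p$. The leading
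coefficient of $x$ is then prime to $p$. A large prime $N$ is bad for $x$
exactly when $P(a_{\ell_1}, \ldots, a_{\ell_s})=0$ for every mod $p$ newform of
level $N$. Now apply Theorem~\ref{thm:precise}.

\begin{remark}
\label{rem:all}
The set $Z$ need not be empty. For $k>2$ we have $\theta_1=0$, so $Z$ contains
the identity of $\Omega$ whatever $x$ may be. Thus the traces of a bounded set
of Hecke operators say nothing about primes $N$ that are very close to $1$ in
$\Omega$, and treating all large $N$ would need a further idea.
\end{remark}

\section{Consequences of Zariski density}
\label{s:conseq}

\subsection
We turn to Corollary~\ref{maincor}. Let $P \in \F_p[X]$ be a non-zero
polynomial vanishing on the finitely many elements of degree at most $r$ over
$\F_p$. Applying Theorem~\ref{mainthm} to $P$ and $\ell$ gives (2). Applying it
to a polynomial that vanishes on the elements of degree at most $r$ also gives
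(1): the characteristic polynomial of $T_{\ell}$ on the new subspace has
integer coefficients, so all the conjugates of $a_{\ell}$ over $\F_p$ come from
mod $p$ newforms of level $N$, and there are more than $r$ of them.

\subsection
For (3) we need three standard facts. Let
$\rho:G_{\Q} \to \GL_2(\ol{\F}_p)$ be the semisimple representation attached by
Deligne to a mod $p$ newform of level $N$.
\begin{enumerate}
\item[(G1)] The representation $\rho$ is odd and unramified outside $pN$. For
$\ell \nmid pN$ the element $\rho(\Frob_{\ell})$ has trace $a_{\ell}$ and
determinant $\ell^{k-1}$. Inertia at $N$ acts unipotently \cite{Carayol}.
\item[(G2)] Up to isomorphism, only finitely many odd semisimple
representations $G_{\Q} \to \GL_2(\ol{\F}_p)$ are unramified outside $p$. This
follows from the level one case of Serre's conjecture \cite{Khare}.
\item[(G3)] The image in $\PGL_2(\ol{\F}_p)$ of a finite irreducible subgroup of
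$\GL_2(\ol{\F}_p)$ is dihedral, or is $A_4$, $S_4$ or $A_5$, or is conjugate to
$\PSL_2(\F_{p^j})$ or $\PGL_2(\F_{p^j})$ for some $j$. This is Dickson's
theorem \cite{Dickson}.
\end{enumerate}

Fix a prime $\ell_0 \ne p$. Let $P_0$ be a non-zero polynomial which vanishes on
the traces of $\Frob_{\ell_0}$ in the representations of (G2), and on every $a$
with $[\F_p(a^2):\F_p] \le \max(r,2)$. Let $\Sigma$ consist of the first $s$
odd primes different from $p$. By Theorem~\ref{mainthm}, for almost all $N$
there is a mod $p$ newform of level $N$ with
\begin{displaymath}
P_0(a_{\ell_0}) \cdot a_p \cdot \prod_{\ell \in \Sigma} a_{\ell} \ne 0.
\end{displaymath}
This form is ordinary. Its representation $\rho$ is not among those of (G2), so
it ramifies at $N$. By (G1) the image of inertia at $N$ is a non-trivial
unipotent group. Being a $p$-group it is tame, hence cyclic, and so has order
$p$. Thus $\rho$ has conductor $N$. A sum of two characters has no non-trivial
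unipotent elements in its image, so $\rho$ is irreducible.

Suppose that the projective image is dihedral. Then $\rho$ is induced from a
quadratic field $K$ unramified outside $pN$, and $a_{\ell}=0$ for every
$\ell \nmid pN$ inert in $K$. So no prime of $\Sigma$ is inert in $K$. The field
$K$ has the form $\Q(\sqrt{e})$ or $\Q(\sqrt{eN})$ with
$e \in \{\pm 1, \pm p\}$. The first possibility is excluded once $s$ is large.
The second requires $eN$ to be a square modulo each prime of $\Sigma$, which
confines $N$ to a set of primes of density at most $4 \cdot 2^{-s}$.

The invariant $\tr^2/\det$ of $\rho(\Frob_{\ell_0})$ is
$a_{\ell_0}^2/\ell_0^{k-1}$, which has degree greater than $\max(r,2)$ over
$\F_p$. On $A_4$, $S_4$ and $A_5$ this invariant takes values in $\F_{p^2}$, as
all elements have order at most $5$. On $\PGL_2(\F_{p^j})$ it takes values in
$\F_{p^j}$. By (G3), if the projective image is not dihedral then it is
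$\PSL_2(\F_{p^j})$ or $\PGL_2(\F_{p^j})$ with $j>r$. The field cut out by the
projective representation then has the ramification stated in (3).

So (3) fails only on a set of primes of upper density at most
$4 \cdot 2^{-s}$. As $s$ can be taken arbitrarily large, the corollary is
proved.

\end{document}
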